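\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prb}[thm]{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\stat}{\operatorname{stat}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\s}[1]{\mathcal{#1}}

\title{Bottom elements among limits of finite actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Weak containment orders actions and graphings by the labellings they can carry. The bottom of the order carries only what a local algorithm can produce. A finite graph, in contrast, can be labelled by someone who sees all of it. So one might expect limits of finite graphs to lie strictly above the bottom, unless the graphs fall apart into small pieces. This article asks how low these limits can go.

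The first half shows that even expanders can reach the bottom. By subdividing an arbitrarily small fraction of the edges of certain regular expanders, we get graphs on which every labelling can be imitated by a deterministic local algorithm. This answers a question of Hatami, Lov\'asz, and Szegedy. We also find a non-amenable random tree, as close as we like to the regular tree, over which the whole order collapses to a point.

The second half turns to topological weak containment, where we answer two questions of Thornton. The limits of finite actions of a non-abelian free group have no bottom element. In fact, they have continuum many minimal elements.

\subsection{Background}

Hatami, Lov\'asz, and Szegedy represented local-global limits of bounded degree graphs by graphings \cite{HLS}. Among the atomless graphings with given local statistics, they found a least one, the Bernoulli graphing. A sequence of finite graphs converging to a Bernoulli graphing is called a \textbf{Bernoulli sequence}. On such a sequence, local algorithms are asymptotically optimal for independent sets, cuts, and every other local optimization problem.

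Locally convergent hyperfinite sequences of growing size are Bernoulli, by \cite{HLS} and independently by Elek \cite{Elek12}. The introduction of \cite{HLS} asks how to construct a Bernoulli sequence that is not hyperfinite. Random regular graphs were the natural candidate, but Gamarnik and Sudan ruled them out in large degree \cite{GS}. Kun and Thom found groups whose Bernoulli shifts are not local-global limits at all \cite{KT}.

The closest positive results concern profinite actions. Such an action is the local-global limit of its finite quotients \cite{AE,Carderi}. Berenstein, Henson, and Ibarluc\'ia showed that the action of a free group on its profinite completion is existentially closed \cite{BHI}. Our contribution is to store all the coordinates of a profinite action in a sparse set of edges of an unlabelled graph, in a form that a local algorithm can read. We use a Toeplitz coloring, as in \cite{CP}, and we tell vertices apart by counting in spheres, an idea going back to Bollob\'as \cite{Bollobas}.

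On the topological side, Elek showed that the free Cantor actions of a finitely generated group have a bottom element \cite{Elek18}. Thornton \cite{Thornton} studies the class $\Fin(\Gamma)$ of free ultra-co-products of finite actions. That paper treats $\Gamma=\Z^2$ and asks whether $\Fin(F_2)$ has a bottom element. It also asks whether every element of $\Fin(\Gamma)$ lies above a minimal one.

\subsection{Statement of results}

Fix $d\geq3$ and $\epsilon>0$. An \textbf{$\epsilon$-subdivision} of a $d$-regular graph is obtained by subdividing at most an $\epsilon$ fraction of its edges, each at most five times. For unimodular random subdivisions of the $d$-regular tree, the fraction is a probability.

\begin{thm}\label{thm:expanders}
There is a Bernoulli sequence of expanders, with girth tending to infinity, whose members are $\epsilon$-subdivisions of $d$-regular graphs.
\end{thm}

With a different choice in the construction, local statistics determine everything.

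\begin{thm}\label{thm:unique}
There is a unimodular random $\epsilon$-subdivision $\tau$ of the $d$-regular tree such that all graphings with law $\tau$ are local-global equivalent. The tree $\tau$ is a local limit of finite graphs, and every sequence converging locally to $\tau$ is a Bernoulli sequence.
\end{thm}

The expected degree of $\tau$ exceeds $2$, so $\tau$ is not hyperfinite. Thus hyperfiniteness is sufficient, but not necessary, for local convergence to force local-global convergence. For colored Cayley trees, this collapse is the generic behavior (Proposition \ref{prop:generic}).

In the topological setting we prove the following.

\begin{thm}\label{thm:fin}
For every countable group $\Gamma$, each element of $\Fin(\Gamma)$ weakly contains a minimal element of $\Fin(\Gamma)$.

For $2\leq r<\infty$, there are continuum many elements of $\Fin(F_r)$, no two of which have a common lower bound in $\Fin(F_r)$. So $\Fin(F_r)$ has continuum many minimal elements up to weak equivalence, and no bottom element.
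\end{thm}

The measure theoretic version of $\Fin$ can also fail to have a bottom.

\begin{prop}\label{prop:cube}
Among the essentially free local-global limits of finite actions of $F_2\times F_2\times F_2$, none is weakly contained in all the others.
\end{prop}

Two harder problems nearby are not solved here. We do not prove the analogue of Proposition \ref{prop:cube} for $F_2$. And we make no progress on whether generic Cantor actions of amenable groups are hyperfinite, which is also asked in \cite{Thornton}.

\subsection{Notation}

Groups act on the left, and finite sets carry the uniform measure. Distances between probability measures are in total variation. We write $F$ for a free group of finite rank at least $2$, with a fixed basis $a,b,\dots$. The \textbf{girth} of an $F$-set is the girth of its Schreier multigraph. If the girth exceeds $g$, then no nontrivial word of length at most $g$ fixes a point.

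The letters $A$ and $W$ denote a finite alphabet and a finite subset of the acting group. For a probability measure preserving (pmp) action on $Y$ and a measurable $f:Y\to A$, we write $\stat_W(f)$ for the law of $(f(wy))_{w\in W}$. We call $f$ a \textbf{window function} of a coloring $c$ if $f(y)$ is a fixed function of finitely many of the values $c(wy)$.

\section{Definitions}

\subsection{Local statistics}

We follow \cite{HLS}. All graphs and graphings have degrees at most $d$, and finite graphs count as graphings. The \textbf{law} of a graphing is the distribution of the component of a random point, rooted at that point.

\begin{dfn}
The \textbf{$r$-statistic} of a measurable $k$-coloring of a graphing $\s G$ is the distribution of the colored $r$-ball around a random point. Let $Q_{k,r}(\s G)$ be the closure of the set of these statistics.

Graphings are \textbf{local-global equivalent} if these sets agree for all $k,r$. A sequence \textbf{converges local-globally} if these sets converge in Hausdorff distance for all $k,r$.
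\end{dfn}

Every sequence of finite graphs has a subsequence converging local-globally to a graphing \cite{HLS}.

The \textbf{Bernoulli graphing} $\s B_\tau$ of a unimodular law $\tau$ is the space of rooted graphs sampled from $\tau$, with independent uniform labels from $[0,1]$ on the vertices. Edges move the root to a neighbor.

A \textbf{local rule} colors each vertex according to the isomorphism type of its $R$-ball, for some fixed $R$. Let $Q^{\det}_{k,r}(\tau)$ be the closure of the set of $r$-statistics of local rules on $\tau$. We will use two inclusions:
\begin{align}
Q^{\det}_{k,r}(\tau)&\subseteq Q_{k,r}(\s G)&&\text{if $\s G$ has law $\tau$},\label{eq:det}\\
Q_{k,r}(\s B_\tau)&\subseteq \liminf_n Q_{k,r}(G_n)&&\text{if $G_n\to\tau$ locally and $|G_n|\to\infty$}.\label{eq:bern}
\end{align}
For the first, run the rule on $\s G$. For the second, approximate a coloring of $\s B_\tau$ by one that reads only a bounded labelled ball, and run that on $G_n$ with random labels. The expected statistic converges to the right value, and the variance tends to $0$.

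\subsection{Local patterns}

For a continuous $A$-labelling $f$ of a zero-dimensional flow, consider the set of all patterns $(f(wx))_{w\in W}$ that occur. Let $\s P(\mathbf a)$ be the collection of all such sets for the flow $\mathbf a$, as $f$, $W$, and $A=\{1,\dots,k\}$ vary. This is a subset of a fixed countable set, so it is a point of a Cantor space. Topological weak containment is given by
\[\mathbf b\preccurlyeq\mathbf a\iff \s P(\mathbf b)\subseteq\s P(\mathbf a).\]

We need two facts about ultra-co-products of finite actions $Z_n$, both from \cite[Section 2]{Thornton}.
\begin{itemize}
\item Continuous labellings of $\colim_{\s U}Z_n$ are ultralimits of labellings of the $Z_n$. So $\s P(\colim_{\s U}Z_n)=\lim_{\s U}\s P(Z_n)$.
\item The flow $\colim_{\s U}Z_n$ is free if and only if each $\gamma\neq1$ acts without fixed points on $\s U$-almost every $Z_n$.
\end{itemize}

\section{Bottoms that are limits}

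We first work with $2$-colored actions of $F$, where the generators are visible. Then we hide both the generators and the coloring in a sparse set of edges.

\begin{dfn}
Let $\mu$ be an invariant measure on $\{0,1\}^F$, and let $c$ be the coloring by the identity coordinate.
\begin{itemize}
\item $\Loc_{A,W}(\mu)$ is the closure of the set of laws $\stat_W(c,f)$, where $f$ is an $A$-valued window function of $c$.
\item $\Ext_{A,W}(\mu)$ is the set of $W$-marginals of invariant measures on $(\{0,1\}\times A)^F$ that project to $\mu$.
\end{itemize}
We say $\mu$ is \textbf{existentially closed} if $\Loc_{A,W}(\mu)=\Ext_{A,W}(\mu)$ for all $A,W$.
\end{dfn}

\subsection{A coloring that remembers a chain}\label{sec:chain}

Fix finite index normal subgroups $N_1>N_2>\cdots$ of $F$ with trivial intersection and with $[N_n:N_{n+1}]\geq3$. Put $\Omega_n=F/N_n$. Let $K=\varprojlim\Omega_n$, with Haar measure and the translation action of $F$. Let $\pi_n:K\to\Omega_n$ be the projection and $K_n$ its kernel.

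Choose $t_n\in N_n\setminus N_{n+1}$ for each $n$. Define $c:K\to\{0,1\}$ as follows.
\begin{itemize}
\item Outside $K_1$, let $c$ be any function that is constant on cosets of $K_1$.
\item On $K_n\setminus K_{n+1}$, let $c$ be the indicator of $t_nK_{n+1}$.
\item Let $c(1)=0$.
\end{itemize}
Then $c$ is constant on every coset of $K_n$ other than $K_n$ itself. So there is $c_n:\Omega_n\to\{0,1\}$ with $c=c_n\circ\pi_n$ outside a set of measure $1/|\Omega_n|$. Let $\mu$ be the law of $(c(\gamma x))_{\gamma\in F}$.

\begin{lem}\label{lem:read}
Each $\pi_n$ is a window function of $c$.
\end{lem}
\begin{proof}
Let $R_n\subseteq N_n$ be a transversal for $N_n/N_{n+1}$. If $x\notin K_n$, then $R_nx$ lies in a nontrivial coset of $K_n$, so $c$ is constant on $R_nx$.

If $x\in K_n$, then $R_nx$ meets every coset of $K_{n+1}$ in $K_n$. The coloring is identically $1$ on one of these cosets. Since the index is at least $3$, it is identically $0$ on another.

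So $x\in K_n$ exactly when $c$ is nonconstant on $R_nx$. Applying this test to $\gamma x$, for $\gamma$ in a transversal for $F/N_n$, determines $\pi_n(x)$.
\end{proof}

\begin{prop}\label{prop:tower}
For every $f:\Omega_n\to A$, the law $\stat_W(c_n,f)$ is within $|W|/|\Omega_n|$ of $\Loc_{A,W}(\mu)$.
\end{prop}
\begin{proof}
We have $\stat_W(c_n,f)=\stat_W(c_n\circ\pi_n,f\circ\pi_n)$. Replacing $c_n\circ\pi_n$ by $c$ changes this by at most $|W|/|\Omega_n|$. By Lemma \ref{lem:read}, $f\circ\pi_n$ is a window function of $c$.
\end{proof}

\subsection{When the bottom is also the top}

The first step in the next proof is Bowen's finite approximation argument \cite{Bowen}.

\begin{lem}\label{lem:finite}
Let $Y$ be a pmp $F$-action, $\pi:Y\to\Omega$ an equivariant map to a finite transitive $F$-set, and $f:Y\to A$ a measurable map. For every $W$ and $\delta>0$, there are a finite transitive $F$-set $Z$, an equivariant $\pi':Z\to\Omega$, and $f':Z\to A$ such that $\stat_W(\pi',f')$ is within $\delta$ of $\stat_W(\pi,f)$.
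\end{lem}
\begin{proof}
We may assume $W$ is a ball of radius at least $1$. Put $\nu=\stat_W(\pi,f)$. For each generator $s$, invariance says that the restrictions $w\mapsto P(ws)$ and $w\mapsto P(w)$ of a $\nu$-random pattern $P$ have the same law on $W\cap Ws^{-1}$. These are linear equations with integer coefficients. So there is a rational probability vector $\nu'$ near $\nu$, with the same support, that also satisfies them.

Take a finite set $Z_0$ and patterns $(P_z)_{z\in Z_0}$ with distribution $\nu'$. By the equations, each generator $s$ can act on $Z_0$ by a bijection satisfying
\[P_{sz}(w)=P_z(ws)\quad\text{whenever }w,ws\in W.\]
This defines an action, since $F$ is free. Set $(\pi',f')(z)=P_z(1)$. Induction on word length gives $(\pi',f')(wz)=P_z(w)$ for $w\in W$. Thus $\stat_W(\pi',f')=\nu'$. The map $\pi'$ is equivariant because only patterns in the support of $\nu$ are used.

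It remains to arrange transitivity. Pass to $Z=Z_0\times\Z/L$, where $a$ adds $1$ in the second coordinate and the other generators fix that coordinate. Pull back the labels. Every orbit has at least $L$ points and maps onto $\Omega$.

Choose representatives $z_1,\dots,z_m$ of the orbits, all with the same image in $\Omega$. Redefine $a$ to send $z_i$ to the old value of $az_{i+1}$, with indices taken cyclically. This merges the $a$-cycles through the $z_i$, so the new action is transitive. It keeps $\pi'$ equivariant. It changes $a$ on at most a $1/L$ fraction of the points, so it changes the statistic by $O_W(1/L)$.
\end{proof}

Call the chain $(N_n)$ \textbf{cofinal} if every finite index subgroup of $F$ contains some $N_n$. Given Lemma \ref{lem:read}, the following is essentially the theorem of \cite{BHI} mentioned above.

\begin{prop}\label{prop:ec}
If the chain is cofinal, then $\mu$ is existentially closed.
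\end{prop}
\begin{proof}
Let $Y$ be a pmp action with labellings $c,f$, where the process generated by $c$ has law $\mu$. Apply the window function of Lemma \ref{lem:read} on $Y$. This gives an almost everywhere equivariant map $\pi:Y\to\Omega_n$, with $c=c_n\circ\pi$ outside a set of measure $1/|\Omega_n|$.

Take $Z,\pi',f'$ from Lemma \ref{lem:finite}, and choose $z\in Z$ over the identity of $\Omega_n$. Its stabilizer contains some $N_m$ with $m\geq n$. So $\gamma N_m\mapsto\gamma z$ induces a measure preserving equivariant map $\rho:K\to Z$ that factors through $\Omega_m$ and satisfies $\pi'\circ\rho=\pi_n$.

By Lemma \ref{lem:read}, $f'\circ\rho$ is a window function of $c$ on $K$. The law $\stat_W(c,f'\circ\rho)$ on $K$ is within $\delta+2|W|/|\Omega_n|$ of $\stat_W(c,f)$ on $Y$. Let $\delta\to0$ and $n\to\infty$.
\end{proof}

\begin{prop}\label{prop:generic}
The existentially closed measures form a dense $G_\delta$ subset of the invariant probability measures on $\{0,1\}^F$.
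\end{prop}
\begin{proof}
Fix $A,W,\delta$. Consider the set of $\mu$ for which some element of $\Ext_{A,W}(\mu)$ is at distance at least $\delta$ from $\Loc_{A,W}(\mu)$. This set is closed. Indeed, along a convergent sequence of such $\mu$, a subsequence of the witnessing extensions converges, and the statistic of each fixed window function is continuous in $\mu$. So the existentially closed measures form a $G_\delta$ set.

For density, use Lemma \ref{lem:finite}, with $\Omega$ a point, to approximate a given measure by a coloring of a finite transitive $F$-set $Z$. Choose a cofinal chain with $\Omega_1$ large and with $N_1$ acting trivially on $Z$. Outside $K_1$, let $c$ be the pullback of the coloring of $Z$. Now apply Proposition \ref{prop:ec}.
\end{proof}

\subsection{Hiding the labels}

In a $d$-regular graph, let $S_j(v)$ be the set of edges whose nearer endpoint is at distance $j$ from $v$. Given an edge set $M$ and a radius $R$, the \textbf{name} of $v$ is the sequence $(|M\cap S_j(v)|)_{0\leq j\leq R}$.

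\begin{lem}\label{lem:names}
Let $0<\eta<1/4$, and let $R$ be large enough in terms of $d$ and $\eta$. Every finite $d$-regular graph of girth greater than $2R+6$ has a set $M$, containing at most a $2\eta$ fraction of its edges, such that vertices at distance $1$ or $2$ have different names.
\end{lem}
\begin{proof}
Put each edge in $M$ independently with probability $\eta$. Fix $v,v'$ at distance $1$ or $2$. For $j\leq R$, let $E_j$ consist of the edges of $S_j(v)$ in the branches at $v$ that do not contain $v'$. Then $|E_j|\geq2^j$, and $E_j$ misses $S_i(v')$ for $i\leq j$.

Reveal all edges outside $\bigcup_jE_j$, and then reveal $E_0,E_1,\dots,E_R$ in order. Just before $E_j$ is revealed, the equation
\[|M\cap S_j(v)|=|M\cap S_j(v')|\]
prescribes a single value for the binomial variable $|M\cap E_j|$. So its conditional probability is at most $C_\eta2^{-j/2}$. Multiplying over $j$, the names of $v$ and $v'$ agree with probability $e^{-\Omega(R^2)}$.

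By the Chernoff bound, the event $|M\cap S_R(v)|>2\eta|S_R(v)|$ has probability at most $\exp(-\eta2^R/3)$.

Each of these two kinds of event depends only on edges within distance $R+3$ of $v$. So each is mutually independent of all but $e^{O(R)}$ of the others. For large $R$, the Lov\'asz local lemma gives a set $M$ for which none of them occurs. Every edge lies in $S_R(v)$ for the same number of vertices $v$, so averaging gives the bound on $|M|$.
\end{proof}

Connected $d$-regular graphs of arbitrarily large girth exist \cite{ES}. Fix such a graph $H$ and a set $M$ as in the lemma, with $|M|+2\leq\epsilon|E(H)|$. Fix two distinct edges $e_0,e_1\notin M$, a spanning tree of $H$, and an orientation of $H$. From now on, $F$ is the free group on the edges outside the spanning tree. Label each of those edges by the corresponding generator, and label the tree edges by $1$.

\begin{dfn}
Let $Y$ be an $F$-set and $c:Y\to\{0,1\}$. Form the cover of $H$ on $V(H)\times Y$ in which an edge from $u$ to $v$ with label $s$ lifts to the edges $(u,y)(v,sy)$. We say this lift belongs to $y$. Subdivide the cover as follows.
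\begin{itemize}
\item Subdivide every lift of an edge of $M$ once.
\item If $c(y)=0$, subdivide the lifts of $e_0,e_1$ belonging to $y$ twice and five times, respectively.
\item If $c(y)=1$, subdivide them three and four times, respectively.
\end{itemize}
Call the result $G(Y,c)$. The \textbf{block} of $y$ consists of $V(H)\times\{y\}$ and the new vertices on edges belonging to $y$.
\end{dfn}

Every block is connected and has $B=|V(H)|+|M|+7$ vertices. Number them in a way that depends only on $c(y)$. If $Y$ is a pmp action, then $G(Y,c)$ is a graphing on $Y\times\{1,\dots,B\}$. Its girth is at least that of $Y$.

If $Y$ is free, then the components of $G(Y,c)$ are trees. In that case the law of $G(Y,c)$ depends only on the law $\mu$ of the process generated by $c$, and we call it $\tau(\mu)$. It is a unimodular random $\epsilon$-subdivision of the $d$-regular tree.

\begin{lem}\label{lem:decode}
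The blocks, their numbering, the coloring $c$, and the action of the generators on blocks can all be read from bounded neighborhoods in the unlabelled graph $G(Y,c)$.
\end{lem}
\begin{proof}
The vertices of the cover are the vertices of degree $d$. The lengths of the paths of degree $2$ vertices reveal the lifts of $M$, $e_0$, and $e_1$, together with the values of $c$. So each vertex of the cover can compute its name, which equals the name of its image in $H$.

The endpoints of $e_0$ have different names. Hence the endpoints of each lift of $e_0$ know their images in $H$. The neighbors of any vertex of $H$ have distinct names, so knowing the image of a vertex determines the images of its neighbors. Every vertex of the cover is within distance $\operatorname{diam}(H)$ of a lift of $e_0$. Thus the covering map can be read locally, and the rest follows from it.
\end{proof}

This lets us pass between actions and graphs.

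\begin{prop}\label{prop:transfer}
Let $\tau=\tau(\mu)$.
\begin{enumerate}
\item Let $(Z_n,c_n)$ be finite $2$-colored $F$-sets with girth tending to infinity, whose statistics converge to $\mu$. Suppose that, for all $A,W$,
\[\max_{f:Z_n\to A}\operatorname{dist}\bigl(\stat_W(c_n,f),\Loc_{A,W}(\mu)\bigr)\to0.\]
Then $G(Z_n,c_n)$ converges local-globally to $\s B_\tau$.
\item If $\mu$ is existentially closed, then every graphing $\s G$ with law $\tau$ has $Q_{k,r}(\s G)=Q_{k,r}^{\det}(\tau)$ for all $k,r$.
\end{enumerate}
\end{prop}
\begin{proof}
A $k$-coloring of $G(Y,c)$ is the same thing as a map $f:Y\to A=\{1,\dots,k\}^B$. Given $r$, choose a large enough ball $W$. Whenever $Y$ is free or has large enough girth, the $r$-statistic of the coloring is a fixed continuous function of $\stat_W(c,f)$. By Lemma \ref{lem:decode}, if $f$ is a window function of $c$, then the coloring is given by a local rule. So this continuous function sends $\Loc_{A,W}(\mu)$ into $Q^{\det}_{k,r}(\tau)$.

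For (1), the graphs $G_n=G(Z_n,c_n)$ converge locally to $\tau$. The hypothesis, followed by \eqref{eq:det} and \eqref{eq:bern}, gives
\[\limsup_nQ_{k,r}(G_n)\subseteq Q^{\det}_{k,r}(\tau)\subseteq Q_{k,r}(\s B_\tau)\subseteq\liminf_nQ_{k,r}(G_n).\]

For (2), apply the decoding of Lemma \ref{lem:decode} to $\s G$. Let $Y$ be the set of points lying over a fixed vertex of $H$, with normalized measure. The generators act on $Y$ by bijections that move points a bounded distance in the graphing, so they preserve measure. Up to a null set, this identifies $\s G$ with $G(Y,c)$, where $Y$ is free and $c$ generates a process with law $\mu$.

Every coloring of $\s G$ therefore gives an element of $\Ext_{A,W}(\mu)=\Loc_{A,W}(\mu)$. Hence $Q_{k,r}(\s G)\subseteq Q^{\det}_{k,r}(\tau)$. The reverse inclusion is \eqref{eq:det}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expanders}]
We use the following theorem of Bourgain and Varj\'u \cite{BV}. If a finite symmetric set generates a Zariski dense subgroup of $\SL_2(\Z)$, then the Cayley graphs of its reductions modulo $q$, for all $q$, form an expander family.

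Embed $F$ in $\SL_2(\Z)$. The image is Zariski dense, being non-abelian and free. Let $N_n$ be the kernel of reduction modulo $3^{k_n}$, where $k_n$ grows fast enough that consecutive indices are at least $3$. Construct $c$, $c_n$, and $\mu$ as in Section \ref{sec:chain}, and put $G_n=G(\Omega_n,c_n)$.

The girth of $\Omega_n$ tends to infinity, since the $N_n$ are normal with trivial intersection. The graphs $G_n$ are expanders, since they arise from expanders by replacing vertices with connected blocks of a fixed size. They are $\epsilon$-subdivisions of $d$-regular graphs by construction. By Propositions \ref{prop:tower} and \ref{prop:transfer}(1), they converge local-globally to $\s B_{\tau(\mu)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Use a cofinal chain, and put $\tau=\tau(\mu)$. By Propositions \ref{prop:ec} and \ref{prop:transfer}(2), all graphings with law $\tau$ are local-global equivalent. One of them is $\s B_\tau$. The graphs $G(\Omega_n,c_n)$ converge locally to $\tau$.

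Now let $G_n$ be any sequence converging locally to $\tau$. Each subsequence has a further subsequence converging local-globally to a graphing. That graphing has law $\tau$, so it is equivalent to $\s B_\tau$. Hence the whole sequence converges to $\s B_\tau$.
\end{proof}

\section{Classes with no bottom}

\subsection{Two labelling problems}

Let $F=F_r$, with basis $a,b,\dots$. For a prime $p$, consider the following problems on an $F$-set $Z$.
\begin{enumerate}
\item[$(A_p)$] Find a nonconstant $2$-coloring of $Z$ that is invariant under $a^p$.
\item[$(B_p)$] Find $f,h:Z\to\Z/3$ such that, for all $z$,
\[f(a^pz)-f(z)=h(bz)-h(z)\neq0.\]
\end{enumerate}
On flows we ask for continuous solutions. Solvability of either problem depends only on local patterns, and it passes upward in the weak containment order.

\begin{lem}\label{lem:either}
For each $p$, every element of $\Fin(F)$ solves $(A_p)$ or $(B_p)$.
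\end{lem}
\begin{proof}
It suffices to treat a finite $F$-set $Z$ on which $b$ has no fixed point. If $a^p$ has more than one cycle, then $(A_p)$ is solvable.

Otherwise, let $h$ be a proper $3$-coloring of the cycles of $b$. The function $h(bz)-h(z)$ is nowhere zero and sums to zero over $Z$. Its partial sums along the single cycle of $a^p$ give $f$.
\end{proof}

We will show that either problem can be made unsolvable, with an independent choice for each odd prime. The obstruction to $(B_p)$ is a version of the fact that a graph with a bridge has no nowhere-zero flow.

\subsection{Actions of large girth}

The next lemma adapts the switching argument of Erd\H os and Sachs \cite{ES}.

\begin{lem}\label{lem:girth}
Let $n>g$, and partition $\Z/n$ into classes with more than $(2r)^{g+1}$ points each. There is an action of $F$ on $\Z/n$, of girth greater than $g$, in which $a$ adds $1$ and every other generator preserves each class.
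\end{lem}
\begin{proof}
Among the actions satisfying the last two conditions, choose one with the largest girth $\ell$. Subject to that, choose one with the fewest cycles of length $\ell$. Suppose $\ell\leq g$.

The $a$-edges form a single cycle of length $n>g$. So an $\ell$-cycle contains an edge $x\to tx$ for some generator $t\neq a$. Choose $y$ in the class of $x$ at distance greater than $g$ from $x$. Replace the $t$-edges $x\to tx$ and $y\to ty$ by $x\to ty$ and $y\to tx$. The classes are still preserved, and an $\ell$-cycle has been destroyed.

Suppose a new cycle has length at most $\ell$. If it uses exactly one new edge, then $x$ and $y$ were within distance $\ell$, a contradiction. If it uses both, then deleting them leaves two old paths. These cannot join $x$ to $y$, so they join $x$ to $tx$ and $y$ to $ty$. Each has length at least $\ell-1$, since it closes up to an old cycle. The new cycle thus has length at least $2\ell$, again a contradiction.

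So the switch improves our choice of action, which is impossible.
\end{proof}

\begin{prop}\label{prop:S}
For every set $S$ of odd primes, there is $\mathbf a_S\in\Fin(F)$ such that $(B_p)$ is unsolvable for $p\in S$ and $(A_p)$ is unsolvable for odd primes $p\notin S$.
\end{prop}
\begin{proof}
Given $g$, put $T=\{2\}\cup\{p\in S:p\leq g\}$. Let $m$ be the product of the primes in $T$, and let $n$ be a large power of $m$. For each $p\in T$, choose $v_p\in\Z/n$ with
\[v_p\equiv0\pmod p,\qquad v_p\equiv1\pmod{m/p}.\]
Partition $\Z/n$ into residue classes modulo $m$, and then move every $v_p$ into the class of $1$. Let $Z_g$ be the action given by Lemma \ref{lem:girth} for this partition.

Fix $p\in T$ and let $U=p\Z/n\Z$. The set $U\setminus\{v_p\}$ is a union of classes, so $b$ permutes it. Also $a^p$ permutes $U$. Summing the equation in $(B_p)$ over $U$ gives
\[0=h(bv_p)-h(v_p),\]
which $(B_p)$ forbids. So $(B_p)$ is unsolvable on $Z_g$.

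If $p\notin S$ is an odd prime, then $p\nmid n$. So $a^p$ is a single cycle, and $(A_p)$ is unsolvable on $Z_g$.

Take $\mathbf a_S=\colim_{\s U}Z_g$ for a nonprincipal ultrafilter $\s U$. It is free because the girths tend to infinity.
\end{proof}

\subsection{Minimal elements}

\begin{proof}[Proof of Theorem \ref{thm:fin}]
Enumerate the nonidentity elements of $\Gamma$. Let $C_g$ be the closure of the set of points $\s P(Z)$, where $Z$ is a finite action on which the first $g$ of these elements have no fixed points. The two facts about ultra-co-products give
\[\{\s P(\mathbf a):\mathbf a\in\Fin(\Gamma)\}=\bigcap_gC_g.\]
In particular, this set is compact. The intersection of a nonempty chain of subsets of a countable set lies in the closure of the chain. So every chain in $\Fin(\Gamma)$ has a lower bound in $\Fin(\Gamma)$, and Zorn's lemma proves the first assertion.

Now let $\Gamma=F_r$, and let $S,S'$ be distinct sets of odd primes, say with $p\in S\setminus S'$. Suppose $\mathbf c\in\Fin(F_r)$ is weakly contained in both $\mathbf a_S$ and $\mathbf a_{S'}$. It cannot solve $(B_p)$, since $\mathbf a_S$ does not. It cannot solve $(A_p)$, since $\mathbf a_{S'}$ does not. This contradicts Lemma \ref{lem:either}.

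Choosing a minimal element below each $\mathbf a_S$ gives continuum many inequivalent minimal elements. There cannot be more, since the classes are points of a Cantor space.
\end{proof}

\subsection{A measure theoretic example}

For pmp actions, weak containment and local-global convergence are defined using the closures of the sets of laws $\stat_W(f)$. The obstruction above involves a single vertex, so these statistics cannot detect it. Commuting subgroups give an obstruction that they can detect. Kun and Thom use commuting subgroups in a related and much deeper way \cite{KT}.

\begin{proof}[Proof of Proposition \ref{prop:cube}]
Identify $F_2$ with the subgroup of $\SL_2(\Z)$ generated by $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. For distinct odd primes $p,q$, let $F_2^3$ act on $\SL_2(\Z/p)\times\SL_2(\Z/q)$ by
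\[(x,y,z)\cdot(g,h)=(xgy^{-1},xhz^{-1}).\]

These actions are asymptotically free as $p,q\to\infty$. If $x\neq1$, then $x$ is eventually noncentral modulo $p$. The solutions of $g^{-1}xg=y$ then lie in one coset of a centralizer, whose index tends to infinity. If $x=1$, a fixed point requires $y\equiv1\pmod p$ and $z\equiv1\pmod q$.

The first factor acts transitively, and its Schreier graphs are expanders \cite{BV}. Passing to a subsequence gives an essentially free limit in which the first factor has no nontrivial almost invariant sets. By symmetry, there is another limit with this property for the second factor.

Suppose finite actions $Z_n$ converge to an essentially free action that is weakly contained in both. Then every subset of $Z_n$ invariant under the first factor has measure $o(1)$ or $1-o(1)$. So the first factor has an orbit containing a $1-o(1)$ fraction of $Z_n$. The same holds for the second factor. Such an orbit is unique, so it is preserved by the other two factors. Hence the two large orbits coincide.

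On this orbit, the centralizer of the first factor acts freely. It contains the image of the second factor, which is transitive, so it equals that image. The third factor therefore acts through the center of that image. Its commutators fix a $1-o(1)$ fraction of $Z_n$, contradicting essential freeness of the limit.
\end{proof}

\section{Open problems}

The obstruction in Proposition \ref{prop:cube} needs commuting subgroups, and the one in Theorem \ref{thm:fin} needs exact solutions. Neither addresses the following.

\begin{prb}
Is there a least element among the essentially free local-global limits of finite actions of $F_2$?
\end{prb}

Theorem \ref{thm:unique} shows that hyperfiniteness is the wrong answer to the next question.

\begin{prb}
For which unimodular laws $\tau$ are all graphings with law $\tau$ local-global equivalent?
\end{prb}

Our local algorithms work by reading off a map to a fixed finite graph. Random inputs destroy this periodicity.

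\begin{prb}
Is there a non-hyperfinite sequence that, for every $k$, is almost surely Bernoulli as a sequence of colored graphs after its vertices receive independent random colors from $\{1,\dots,k\}$?
\end{prb}

\begin{thebibliography}{99}
\bibitem{AE} M. Ab\'ert and G. Elek. The space of actions, partition metric and combinatorial rigidity. arXiv:1108.2147.
\bibitem{BHI} A. Berenstein, C. W. Henson, and T. Ibarluc\'ia. Existentially closed measure-preserving actions of free groups. \emph{Fund. Math.}, 2024.
\bibitem{Bollobas} B. Bollob\'as. Distinguishing vertices of random graphs. \emph{Ann. Discrete Math.} 13, 1982.
\bibitem{BV} J. Bourgain and P. Varj\'u. Expansion in $\SL_d(\Z/q\Z)$, $q$ arbitrary. \emph{Invent. Math.} 188, 2012.
\bibitem{Bowen} L. Bowen. Periodicity and circle packings of the hyperbolic plane. \emph{Geom. Dedicata} 102, 2003.
\bibitem{Carderi} A. Carderi. Ultraproducts, weak equivalence and sofic entropy. arXiv:1509.03189.
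\bibitem{CP} M. I. Cortez and S. Petite. $G$-odometers and their almost one-to-one extensions. \emph{J. London Math. Soc.} 78, 2008.
\bibitem{Elek12} G. Elek. Finite graphs and amenability. \emph{J. Funct. Anal.} 263, 2012.
\bibitem{Elek18} G. Elek. Qualitative graph limit theory. Cantor dynamical systems and constant-time distributed algorithms. arXiv:1812.07511.
\bibitem{ES} P. Erd\H os and H. Sachs. Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl. \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg} 12, 1963.
\bibitem{GS} D. Gamarnik and M. Sudan. Limits of local algorithms over sparse random graphs. \emph{Ann. Probab.} 45, 2017.
\bibitem{HLS} H. Hatami, L. Lov\'asz, and B. Szegedy. Limits of locally-globally convergent graph sequences. \emph{Geom. Funct. Anal.} 24, 2014.
\bibitem{KT} G. Kun and A. Thom. Inapproximability of actions and Kazhdan's property (T). arXiv:1901.03963.
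\bibitem{Thornton} R. Thornton. Topological weak containment. arXiv:2510.10882.
\end{thebibliography}

\end{document}
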